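\documentclass[11pt]{article}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}

\title{A Large Constant $q$ Suffices: Optimal XOS Guarantees\\ for $q$-Partitioning Valuations with Any Number of Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $q$-partitioning valuations of Bangachev and Weinberg form a chain from subadditive valuations ($q=2$) to XOS valuations ($q=m$, the number of items). For fixed $q$ and growing $m$ they can be arbitrarily far from XOS, and the best welfare constants known for them were those of subadditive valuations. We show that a large constant $q$ already recovers the optimal XOS constants, uniformly in the numbers of items and buyers. With $\eps_q=O\big(\sqrt{\log\log q/\log q}\big)$, we prove:
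\begin{enumerate}
\item[i)] A $(1/2-\eps_q)$-competitive prophet inequality in known order, and a $(1-1/e-\eps_q)$-competitive one in random order. Posted bundle prices implement both. In known order, the previous bound was $1/4$, and subadditive buyers provably do not admit $1/2-o(1)$.
\item[ii)] A $(1-1/e-\eps_q)$-approximation to welfare with demand queries, and a matching guarantee at every Bayes--Nash equilibrium of simultaneous first-price auctions. When the supply of each item is a large constant, the best ratio achievable with polynomial communication tends to exactly $1-1/q$, for every $q$.
\item[iii)] XOS-type concentration outside a window of relative width $O(1/q)$ around the median. This width is optimal and replaces the earlier $O(1/\log q)$.
\end{enumerate}
The main tool is a contention resolution scheme whose outputs on a constant number of coupled inputs cover a buyer's bundle with probability one, however many items there are.
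\end{abstract}

\section{Introduction}

\subsection{Motivation}

For XOS (equivalently, fractionally subadditive) buyers, the basic questions about welfare in combinatorial auctions have exact answers. The reason is that every bundle has supporting item prices, so conflicts can be resolved one item at a time. Subadditive buyers have no such prices, and the answers for them are provably worse (Table~\ref{tab}).

Bangachev and Weinberg~\cite{BW} introduced a hierarchy to locate this change. A valuation is \emph{$q$-partitioning} if supporting prices exist whenever a bundle is cut into $q$ parts, with each part priced as a unit. They asked how guarantees evolve along the hierarchy. Their posted price mechanism is $\Omega(\log\log q/\log\log m)$-competitive, and their two-buyer protocol exceeds $1/2$ by about $1/\log(m/q)$. In both bounds, the benefit of any fixed $q$ disappears as $m$ grows.

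There is a reason to expect this. For fixed $q$, the distance from $q$-partitioning valuations to XOS is unbounded (Proposition~\ref{prop:far}), so approximating by XOS gives nothing. We show that the welfare guarantees nevertheless converge to those of XOS, at a rate that depends on $q$ alone.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\hline
Setting & Subadditive & XOS & $q$-partitioning (this paper)\\
\hline
Online, known order & $1/4$ to $0.461$ \cite{KMRS} & $1/2$ \cite{FGL} & $\ge 1/2-\eps_q$\\
Online, random order & $\le 1/2$ \cite{KMRS} & $1-1/e$ \cite{EHKS,EH} & $\ge 1-1/e-\eps_q$\\
Polynomial communication & $1/2$ \cite{Feige,DNS} & $1-1/e$ \cite{Feige,DNS} & $\ge 1-1/e-\eps_q$\\
First-price equilibria & $1/2$ \cite{FFGL,CKST} & $1-1/e$ \cite{ST,CKST} & $\ge 1-1/e-2/\lfloor\log_2q\rfloor$\\
\hline
\end{tabular}
\caption{The fraction of optimal welfare that can be guaranteed. Every XOS entry is tight, so the limits in the last column are optimal.}\label{tab}
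\end{table}

\subsection{Results Part I: Prophet inequalities and posted prices}

Buyers with independent random valuations arrive one at a time, and each must be given a bundle immediately. The benchmark is the expected optimal welfare in hindsight.

\medskip\noindent\textbf{Main Result I:} Theorem~\ref{thm:prophet} gives the ratio $1/2-\eps_q$ in known order and $1-1/e-\eps_q$ in random order, for all $n$ and $m$.

\medskip\noindent The idea is as follows. The $q$-partitioning property applies to any $g=\lfloor\log_2q\rfloor$ sets, since they cut a bundle into at most $q$ parts. So we would like to run a single-item algorithm on every item in $g$ independent simulations, and argue that the buyer wins each item she wants in about half of them. For each item this fails with a small constant probability. With many items, some item therefore always fails, and one missing item can ruin the inequality. A union bound would require $g\approx\log m$.

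We repair the failures with bids. A buyer simulates further groups of markets and bids just enough to overrule the failures she sees there. Among $g$ groups, each item then fails in at most one, \emph{with probability one}. Bids disturb at most one market per group, so they never cause new failures. This keeps the recursion that defines them subcritical.

The same algorithm says something about all subadditive buyers. With probability $1/2-\eps$, each of them keeps a $\mathrm{poly}(\eps)$ fraction of the value of her bundle in the ex-ante relaxation (Corollary~\ref{cor:sub}).

\subsection{Results Part II: Welfare maximization and concentration inequalities}

\noindent\textbf{Welfare Maximization.} Communication complexity and the price of anarchy along the hierarchy are among the directions proposed in~\cite[Section~6]{BW}.

\medskip\noindent\textbf{Main Result II:} Both tend to the XOS value $1-1/e$ (Corollary~\ref{cor:offline} and Theorem~\ref{thm:poa}). With $B$ copies of each item, we determine the cost of each level exactly. As $B\to\infty$, the best ratio with polynomial communication tends to $1-1/q$, and the best online ratio is $1-\Theta(1/q)$ (Theorem~\ref{thm:supply}). For XOS both limits are $1$, so every level of the hierarchy is strictly harder than XOS.

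\medskip\noindent\textbf{Concentration Inequalities.} Bangachev and Weinberg prove two incomparable tail bounds for $1$-Lipschitz valuations. One starts at $1+\Theta(1/\log q)$ times the median, and the other has variance proxy $\lceil m/q\rceil$ times the mean. They ask for the optimal bound and for a single approach that covers all $q$.

\medskip\noindent\textbf{Main Result III:} If $M$ is the median, then deviations of size $t\ge 2M/(q-1)$ have probability at most $6\exp(-t^2/8(M+t))$ (Corollary~\ref{cor:tail}). Deviations of size $M/(q-1)$ can have probability close to $1/2$ (Proposition~\ref{prop:window}).

\subsection{Related Work and Connection to Score Generators}

\noindent\textbf{Score generators.} Feige~\cite{Feige} rounds the configuration LP for subadditive buyers by covering each bundle with two identically distributed subsets. Correa and Cristi~\cite{CC} obtained the first constant prophet inequality, $1/6$, by comparing random scores with a sampled threshold. MacRury et al.~\cite{MNP} generate the scores by a subcritical recursion, and Kroll et al.~\cite{KMRS} improve the ratio to $1/4$. These are the closest works to ours, and we take sampled thresholds and recursive scores from them. In their algorithms the scores decide every allocation, and the analysis splits a bundle into four or six pieces. In ours an optimal single-item rule decides nearly every allocation, and scores only repair its rare failures. This is what removes the constant-factor loss. Cristi and Zhang~\cite{CZ} and Kroll et al.~\cite{KMRS} show that some loss is unavoidable at $q=2$.

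\medskip\noindent\textbf{Contention resolution and pricing.} Our single-item rules are those of Alaei~\cite{Alaei} and of Lee and Singla~\cite{LeeSingla}. That optimal online algorithms can be implemented by bundle prices is known~\cite{CC,BHKKO}. These prices are dynamic and personalized, so our mechanism is less simple than the static item prices of~\cite{FGL,DKL,BW}. Multi-unit XOS auctions are studied in~\cite{CDHW}.

\medskip\noindent\textbf{The partitioning hierarchy.} Li and Sun~\cite{LiSun} obtain constant maximin share guarantees when $q$ is proportional to the number of agents. They use the case $a=g-1$ of Lemma~\ref{lem:cover} below. Our tail bounds follow Schechtman's approach~\cite{Schechtman} and use an isoperimetric inequality from~\cite{Talagrand,BW} without change.

\subsection{Summary and Roadmap}

Section~\ref{sec:prelim} gives definitions, and Section~\ref{sec:covers} gives the structural facts we need. Sections~\ref{sec:prophet}, \ref{sec:welfare} and~\ref{sec:conc} prove the three main results. Section~\ref{sec:conclusion} states what remains open. The appendices contain the hard instances, and a negative answer to a question of~\cite{BW} on pointwise approximation.

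\section{Preliminaries}\label{sec:prelim}

A \emph{valuation} is a monotone function $v:2^{[m]}\to\mathbb{R}_{\ge0}$ with $v(\emptyset)=0$.

\begin{definition}[\cite{BW}]
Let $q\ge2$ be an integer. A valuation $v$ is \emph{$q$-partitioning}, written $v\in\Q(q)$, if
\[
v(S)\le\sum_{I\subseteq[q]}\lambda(I)\,v\Big(\bigcup_{\ell\in I}S_\ell\Big)
\]
for every $S\subseteq[m]$, every partition of $S$ into possibly empty parts $S_1,\dots,S_q$, and every $\lambda\ge0$ with $\sum_{I\ni\ell}\lambda(I)\ge1$ for all $\ell$.
\end{definition}

By LP duality, this holds if and only if every such partition has \emph{supporting prices}. These are nonnegative prices on the parts that sum to $v(S)$, such that no collection of parts costs more than the value of its union. The class $\Q(2)$ consists of the subadditive valuations, and $\Q(q)$ is XOS for $q\ge m$.

\medskip\noindent\textbf{Auctions.} There are $n$ buyers. Their valuations $v_i$ are independent and have known, finitely supported distributions. Each item has $B$ copies, and a buyer receives at most one copy. We take $B=1$ except in Section~\ref{sec:supply} and Appendix~\ref{app:hard}. We write $\OPT$ for the expected optimal welfare.

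\medskip\noindent\textbf{Targets.} A system of \emph{targets} consists of random sets $S_i$ such that the pairs $(v_i,S_i)$ are independent and the marginals $x_{ij}=\Prob[j\in S_i]$ satisfy $\sum_ix_{ij}\le B$ for every item $j$. Buyer $i$ \emph{claims} $j$ if $j\in S_i$. There are always targets with
\begin{equation}\label{eq:targets}
\sum_i\E[v_i(S_i)]\ge\OPT.
\end{equation}
Indeed, let $S_i$ be the bundle of buyer $i$ in an optimal allocation for $v_i$ and fresh samples of the other valuations. When the valuations are deterministic, an optimal solution of the configuration LP also gives such targets, and it can be found in polynomial time with demand queries (see~\cite{DNS}).

\section{Covers and the Distance to XOS}\label{sec:covers}

All our positive results use the $q$-partitioning property through one inequality.

\begin{lemma}\label{lem:cover}
Let $v\in\Q(q)$, and let $1\le a\le g$ be integers with $\binom ga\le q$. If every element of $S$ lies in at least $a$ of the sets $A_1,\dots,A_g$, then $\sum_{r=1}^gv(A_r)\ge a\,v(S)$.
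\end{lemma}
\begin{proof}
Label each $j\in S$ by $a$ indices $r$ for which $j\in A_r$. The labels partition $S$ into at most $\binom ga$ parts. Let $A'_r\subseteq A_r$ be the union of the parts whose label contains $r$. Each part lies in exactly $a$ of these unions, so weight $1/a$ on each union is a fractional cover. Hence $a\,v(S)\le\sum_rv(A'_r)\le\sum_rv(A_r)$.
\end{proof}

The hypothesis holds for every $a$ when $2^g\le q$, and for $a=g-1$ when $g\le q$. The next lemma produces examples.

\begin{lemma}\label{lem:examples}
Suppose that $v(A)\ge1$ for every nonempty $A$. Suppose also that in every partition of a nonempty set $S$ into at most $q$ nonempty parts, some part has value at least $v(S)-\frac1{q-1}$. Then $v\in\Q(q)$.
\end{lemma}
\begin{proof}
Let $S_1$ be such a part. Give every other nonempty part the price $\frac1{q-1}$. These prices total at most $1\le v(S)$, and we put the rest of $v(S)$ on $S_1$. A nonempty collection without $S_1$ costs at most $1$. A proper collection containing $S_1$ costs at most $v(S)-\frac1{q-1}\le v(S_1)$. So the prices are supporting.
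\end{proof}

\begin{proposition}\label{prop:far}
For all $q,d\ge2$ and $m=2^d-1$, there is $v\in\Q(q)$ with $v([m])\ge1+\frac{\log_qd}{q-1}$ such that every XOS valuation $w\le v$ has $w([m])\le2$.
\end{proposition}
\begin{proof}
We start from the set cover example in~\cite{BR}. The items are the nonzero vectors of $\mathbb{F}_2^d$, and $f(A)$ is the least number of sets $H_y=\{z:\langle y,z\rangle=1\}$, $y\ne0$, needed to cover $A$. Fewer than $d$ linear forms have a common nonzero root, so $f([m])\ge d$. For nonempty $A$, put $v(A)=1+\frac{\log_qf(A)}{q-1}$. Since $f$ is subadditive, one of any $q$ parts of $S$ has $f$-value at least $f(S)/q$. Thus $v\in\Q(q)$ by Lemma~\ref{lem:examples}. Finally, $v(H_y)=1$, and weight $2^{1-d}$ on each $H_y$ is a fractional cover of total weight less than $2$.
\end{proof}

\section{Main Result I: Prophet Inequalities}\label{sec:prophet}

For an integer $g\ge3$, put
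\[
\delta=\sqrt{\frac{3\ln g}{g}},\qquad \eps(g)=\delta+\frac3g .
\]
For $q\ge8$, put $\eps_q=\eps(\lfloor\log_2q\rfloor)$.

\begin{theorem}\label{thm:prophet}
Suppose that all valuations lie in $\Q(q)$, where $q\ge8$. There is an online algorithm with expected welfare at least $(1/2-\eps_q)\OPT$ if the arrival order is known, and at least $(1-1/e-\eps_q)\OPT$ if it is uniformly random. Both guarantees are also achieved by posting bundle prices.
\end{theorem}

Fix targets satisfying~\eqref{eq:targets}. The algorithm has the parameter $g$, and it looks at a valuation only to draw the buyer's target.

\subsection{The single-item rule}

We treat both arrival models together by giving buyer $i$ an arrival time $t_i\in[0,1]$. In known order, $t_i=i/n$. In random order, the $t_i$ are independent and uniform; the algorithm generates them by sorting $n$ uniform numbers and assigning them in order of arrival. Define
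\[
\begin{array}{lll}
\text{known order:} & \phi_{ij}(t)=\big(2-\sum_{i'<i}x_{i'j}\big)^{-1}, & \alpha(t)=1/2,\\[1mm]
\text{random order:} & \phi_{ij}(t)=e^{-x_{ij}t}, & \alpha(t)=e^{-t}.
\end{array}
\]
Each buyer has independent uniform coins $\xi_{ij}\in[0,1]$. She \emph{fires} at $j$, at time $t_i$, if $j\in S_i$ and $\xi_{ij}\le\phi_{ij}(t_i)$.

\begin{lemma}[\cite{Alaei,LeeSingla}]\label{lem:single}
For every item $j$, time $s\in[0,1]$, buyer $i$, and possible arrival time $t$ of $i$,
\begin{align*}
\Prob[\text{nobody fires at $j$ before $s$}]&\ge\alpha(s),\\
\phi_{ij}(t)\cdot\Prob[\text{nobody other than $i$ fires at $j$ before $t$}]&\ge\alpha(t).
\end{align*}
\end{lemma}
\begin{proof}
In known order, the probability that none of the first $k$ buyers fires telescopes to $(2-\sum_{i\le k}x_{ij})/2$. In random order, buyer $i$ fires before $s$ with probability $1-e^{-x_{ij}s}$. Both inequalities now follow from $\sum_ix_{ij}\le1$.
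\end{proof}

\subsection{Groups and bids}

A \emph{record} of buyer $i$ is a sample of her target, arrival time and coins. A \emph{world} consists of one independent record for each buyer. A \emph{group} consists of $g$ independent worlds $W_1,\dots,W_g$, together with $g$ further independent uniform vectors $\zeta^1,\dots,\zeta^g\in[0,1]^m$.

Fix a buyer $i$, an arrival time $t$ and an item $j$. Call $W_r$ \emph{ready} if nobody other than $i$ fires at $j$ before $t$ in $W_r$, and $\zeta^r_j\le\phi_{ij}(t)$. The group is \emph{good} for $(i,t,j)$ if
\begin{enumerate}
\item[(G1)] for every $s\in[0,1]$, at least $(\alpha(s)-\delta)g$ of its worlds have no firing at $j$ before $s$; and
\item[(G2)] at least $(\alpha(t)-\delta)g$ of its worlds are ready.
\end{enumerate}
Otherwise it is \emph{bad}. Apply the Dvoretzky--Kiefer--Wolfowitz inequality, with Massart's constant~\cite{Massart}, to the first firing times of the $g$ worlds. Together with Lemma~\ref{lem:single}, it shows that (G1) fails with probability at most $2e^{-2\delta^2g}$. By Hoeffding's inequality, (G2) fails with probability at most $e^{-2\delta^2g}$. Therefore
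\begin{equation}\label{eq:bad}
\Prob[\text{bad}]\le3g^{-6}.
\end{equation}

Attach $g-1$ fresh groups to each record. Attach $g-1$ fresh groups to each record in those groups, and continue indefinitely. A record of buyer $i$ with target $S$ and time $t$ \emph{bids} $b_j=0$ on $j\notin S$. On $j\in S$ it bids
\begin{equation}\label{eq:bid}
b_j=\max_{G\text{ attached}}\pi_j(G),\qquad
\pi_j(G)=\begin{cases}0&\text{if $G$ is good for $(i,t,j)$},\\
1+\text{the largest bid on $j$ in $G$}&\text{otherwise.}\end{cases}
\end{equation}
Note that whether a group is good does not depend on any bids.

\begin{lemma}\label{lem:finite}
The recursion~\eqref{eq:bid} terminates almost surely. Evaluating one bid $b_j$ makes $O(1)$ recursive calls in expectation.
\end{lemma}
\begin{proof}
The evaluation calls only those records that claim $j$ and lie in a bad attached group. Let $N$ be the number of claims on $j$ in one group. It is a sum of independent indicators with mean at most $g$, so $\E[N^2]\le2g^2$. By Cauchy--Schwarz and~\eqref{eq:bad}, the expected number of direct calls is at most
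\[
(g-1)\,\E[N\cdot\mathbf 1_{\text{bad}}]\le g\sqrt{2g^2\cdot3g^{-6}}=\frac{\sqrt6}{g}\le\frac{\sqrt6}{3}<1.
\]
The attached groups are fresh, so this bound holds conditionally on the record and on everything that led to its being called. The expected number of calls at depth $d$ is thus at most $(\sqrt6/3)^d$.
\end{proof}

\subsection{The algorithm}

Before anyone arrives, draw $g-1$ independent \emph{sample worlds}, with their bids. For each item $j$:
\begin{itemize}
\item Let the \emph{threshold} $\tau_j$ be the largest bid on $j$ in the sample worlds.
\item Declare $j$ \emph{open} if, for every $s\in[0,1]$, at least $(\alpha(s)-\delta)g-1$ sample worlds have no firing at $j$ before $s$.
\end{itemize}
When buyer $i$ arrives, draw her target $S_i$ conditionally on $v_i$, then her coins and her bids. Give her every unsold item $j\in S_i$ such that
\[
(\text{$j$ is open and she fires at $j$})\qquad\text{or}\qquad(\text{her bid on $j$ exceeds $\tau_j$}).
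\]
Call her bundle $A_i$. The records of the real buyers form one more world, which is independent of the sample worlds and has the same distribution. By Lemma~\ref{lem:finite}, the algorithm uses an expected $\mathrm{poly}(n,m,g)$ target samples and arithmetic operations, given the marginals $x_{ij}$.

The following coupling is the heart of the proof. Properties (b) and (c) hold almost surely, for all items at once.

\begin{lemma}\label{lem:coupling}
Fix a buyer $i$, a target $S$ and an arrival time $t$. There are jointly distributed subsets $S^k$ and $A^{k,r}$ of $S$, for $k,r\in[g]$, such that:
\begin{enumerate}
\item[(a)] each $A^{k,r}$ is distributed as $A_i$ conditioned on $(S_i,t_i)=(S,t)$;
\item[(b)] every item of $S$ lies in at least $g-1$ of the sets $S^1,\dots,S^g$;
\item[(c)] every item of $S^k$ lies in at least $(\alpha(t)-\delta)g-2$ of the sets $A^{k,1},\dots,A^{k,g}$.
\end{enumerate}
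\end{lemma}
\begin{proof}
Draw independent groups $G_1,\dots,G_g$, with their bids. For $j\in S$, put $b^k_j=\max_{k'\ne k}\pi_j(G_{k'})$, where $\pi_j$ refers to $(i,t,j)$. Put $b^k_j=0$ for $j\notin S$.

Define \emph{run $(k,r)$} of the algorithm as follows. The real world is world $r$ of $G_k$, except that the record of buyer $i$ is replaced. Her new record has target $S$, time $t$, the coins $\zeta^r$ of $G_k$, and bids $b^k$. The sample worlds are the other $g-1$ worlds of $G_k$. Let $A^{k,r}$ be the bundle of buyer $i$ in this run. The vector $b^k$ has the distribution prescribed by~\eqref{eq:bid}, and it is independent of $G_k$. This proves (a).

Let $S^k=\{j\in S:b^k_j\ge\pi_j(G_k)\}$. An item $j\in S$ is missing from $S^k$ only if $k$ is the unique maximizer of $\pi_j(G_k)$. This proves (b).

For (c), fix $k$ and $j\in S^k$. Call run $(k,r)$ \emph{exceptional} if a real buyer other than $i$ bids more than $\tau_j$ on $j$. In that case the largest bid on $j$ in world $r$ strictly exceeds the largest bid in every other world of $G_k$. So at most one of the $g$ runs is exceptional. In the other runs, $j$ can be sold before $i$ arrives only if it is open and somebody else fires at it before $t$. There are two cases.

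\emph{Case 1: $G_k$ is good for $(i,t,j)$.} Deleting one world lowers the counts in (G1) by at most one, so $j$ is open in every run. If world $r$ is ready and its run is not exceptional, then $j$ is unsold at time $t$ and buyer $i$ fires at it. By (G2), she receives $j$ in at least $(\alpha(t)-\delta)g-1$ runs.

\emph{Case 2: $G_k$ is bad for $(i,t,j)$.} Now $b^k_j\ge\pi_j(G_k)$ exceeds every bid on $j$ in $G_k$. So it exceeds the threshold in every run, and buyer $i$ receives $j$ whenever it is unsold. If $j$ is open in no run, it is unsold at time $t$ in at least $g-1$ runs. If $j$ is open in some run, then by the definition of open, at least $(\alpha(t)-\delta)g-1$ worlds of $G_k$ have no firing at $j$ before $t$. Replacing the record of $i$ creates no firing before $t$. Hence $j$ is unsold at time $t$ in all the corresponding runs, except possibly the exceptional one.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:prophet}}

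\begin{proof}
Take $g=\lfloor\log_2q\rfloor$ and condition on $(v_i,S_i,t_i)=(v,S,t)$. Given $(S_i,t_i)$, the bundle $A_i$ is independent of $v_i$. Put $a=(\alpha(t)-\delta)g-2$, and suppose that $a>0$. Apply Lemma~\ref{lem:cover} first to property (c), with $\lceil a\rceil$, and then to property (b). This gives
\[
\sum_{k=1}^g\sum_{r=1}^gv(A^{k,r})\ge a\sum_{k=1}^gv(S^k)\ge a(g-1)\,v(S).
\]
Taking expectations and using (a),
\[
\E[v(A_i)\mid v,S,t]\ge\frac ag\Big(1-\frac1g\Big)v(S)\ge(\alpha(t)-\eps_q)\,v(S).
\]
The resulting bound is trivial if $a\le0$. The time $t_i$ is independent of $(v_i,S_i)$, and $\E[\alpha(t_i)]$ equals $1/2$ in known order and $1-1/e$ in random order. Summing over $i$ and using~\eqref{eq:targets} proves the two guarantees.

For the prices we follow~\cite{CC,BHKKO}. When a buyer arrives, let $R$ be the set of unsold items. Let $\Phi(R')$ be the optimal expected online welfare of the buyers still to come, if they are left the set $R'$. Post the price $\Phi(R)-\Phi(R\setminus A)\ge0$ for each $A\subseteq R$. The buyer then maximizes $v_i(A)+\Phi(R\setminus A)$. This is the choice of an optimal online algorithm, which does at least as well as ours.
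\end{proof}

Lemma~\ref{lem:coupling} does not involve the valuations, so it also applies at the subadditive end of the hierarchy.

\begin{corollary}\label{cor:sub}
Suppose that the valuations are subadditive, and run the algorithm with any $g\ge3$. Conditionally on her valuation and target, each buyer gets $v_i(A_i)\ge v_i(S_i)/(2g)$ with probability at least $1/2-\eps(g)$ in known order, and at least $1-1/e-\eps(g)$ in random order.
\end{corollary}
\begin{proof}
Condition on $(v,S,t)$, and assume $v(S)>0$ and $a>0$, with $a$ as above. Any two of the sets $S^k$ cover $S$, so at least $g-1$ of them have value at least $v(S)/2$. Fix such a $k$. The sets $A^{k,r}$ of value less than $v(S^k)/g$ have a union of value less than $v(S^k)$. They therefore all miss some item of $S^k$. By (c), at least $a$ of the sets $A^{k,r}$ contain that item, and so have value at least $v(S)/(2g)$. By (a), the probability in question is at least $a(g-1)/g^2\ge\alpha(t)-\eps(g)$. Now average over $t$.
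\end{proof}

\section{Main Result II: Welfare Maximization}\label{sec:welfare}

\subsection{Demand queries and first-price auctions}

An offline algorithm can solve the configuration LP and then simulate a random arrival order. Section~\ref{sec:prophet} therefore gives the following.

\begin{corollary}\label{cor:offline}
For valuations in $\Q(q)$ with $q\ge8$, there is a randomized $(1-1/e-\eps_q)$-approximation to the optimal welfare that uses demand queries and runs in expected polynomial time.
\end{corollary}

In \emph{simultaneous first-price auctions}, every buyer bids on every item. Each item goes to a highest bidder, who pays her bid. Our next proof combines the idea of imitating the competing bids~\cite{FFGL} with a rank-based version of the random bid of~\cite{ST}.

\begin{theorem}\label{thm:poa}
Suppose that all valuations lie in $\Q(q)$, and let $g=\lfloor\log_2q\rfloor$. Every Bayes--Nash equilibrium of simultaneous first-price auctions has expected welfare at least $(1-1/e-2/g)\OPT$.
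\end{theorem}
\begin{proof}
Fix a buyer with valuation $v$ and a set $S$. Let $p_j$ be the highest competing bid on $j$. The vector $p$ is independent of $v$. It is integrable, because revenue is at most welfare in equilibrium. Pair each $p_j$ with an independent uniform tie-breaker $u_j$, and order pairs lexicographically.

For $1\le a<g$, consider the following deviation. The buyer draws $u$ herself, along with $g-1$ independent copies of $(p,u)$. For $j\in S$, let $(\beta_j,u'_j)$ be the $a$-th smallest of the $g-1$ copied pairs. She bids $\beta_j+\eta$ if $u_j<u'_j$, and $\max(\beta_j-\eta,0)$ otherwise. She bids zero outside $S$. In the limit $\eta\downarrow0$, she wins $j$ at price $\beta_j$ if $(p_j,u_j)<(\beta_j,u'_j)$, and otherwise pays nothing for $j$. We may pass to this limit by dominated convergence.

Take $g$ independent copies of $(p,u)$, and let each in turn be the real one while the others are the buyer's samples. Write $p_j^{(1)}\le\dots\le p_j^{(g)}$ for the order statistics on item $j$. In $a$ of these $g$ runs the real pair is among the $a$ smallest, and she wins $j$ at price $p_j^{(a+1)}$. In the other runs she pays nothing for $j$. By Lemma~\ref{lem:cover}, her expected utility is at least
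\[
\frac ag\Big(v(S)-\sum_{j\in S}\E\big[p_j^{(a+1)}\big]\Big).
\]
Now let $a_0=\lceil g/e\rceil+1$. She uses deviation $a$ with probability $1/a$ for $a_0\le a<g$, and bids zero with the remaining probability. This is possible because these probabilities sum to at most $\ln(g/(a_0-1))\le1$. Since $\frac1g\sum_{a=1}^g\E[p_j^{(a)}]=\E[p_j]$, her equilibrium utility is at least
\[
\frac{g-a_0}{g}\,v(S)-\sum_{j\in S}\E[p_j]\ \ge\ \Big(1-\frac1e-\frac2g\Big)v(S)-\sum_{j\in S}\E[p_j].
\]
Apply this with $S=S_i$, take expectations, and sum over the buyers. As $\sum_ix_{ij}\le1$, the subtracted terms total at most the expected revenue. Welfare is utility plus revenue, so~\eqref{eq:targets} completes the proof.
\end{proof}

\subsection{Large supply: the exact cost of each level}\label{sec:supply}

\begin{theorem}\label{thm:supply}
Suppose that all valuations lie in $\Q(q)$ and each item has $B\ge2$ copies. Put $\gamma=\big(1+\sqrt{12B\ln(qB)}\big)/B$.
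\begin{enumerate}
\item[(i)] There is a randomized $(1-\gamma)(1-1/q)$-approximation to the optimal welfare that uses demand queries and runs in expected time $\mathrm{poly}(n,m,q,B)$.
\item[(ii)] There is a $(1-\gamma)(1-1/q)^2$-competitive online algorithm, even for an unknown adversarial order.
\item[(iii)] For all fixed $q$, $B$ and $\eps>0$, there is a number of buyers for which a $(1-1/q+\eps)$-approximation requires $2^{\Omega(m)}$ randomized communication. Moreover, no online algorithm is $(1-1/q+\eps)$-competitive on all instances.
\end{enumerate}
\end{theorem}

We prove (i) and (ii) here, and (iii) in Appendix~\ref{app:hard}.

\begin{proof}
Assume $\gamma<1$. Replace each target by $\emptyset$ with probability $\gamma$, which loses a factor $1-\gamma$ in~\eqref{eq:targets}. A record is now just a target. A group consists of one world for (i), and of $q$ worlds for (ii). It is \emph{good} for $j$ if each of its worlds has at most $B-2$ claims on $j$. Define bids by~\eqref{eq:bid}, with $q-1$ groups attached to each record.

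The expected number of claims on $j$ in a world is at most $(1-\gamma)B$. By the Chernoff bound, there are at least $B-1$ claims with probability at most $\exp(-(\gamma B-1)^2/2B)=(qB)^{-6}$. As in Lemma~\ref{lem:finite}, a bid makes at most
\[
q\sqrt{2q^2B^2\cdot q(qB)^{-6}}\le B^{-2}\le1/4
\]
direct calls in expectation. So the bids are well defined and can be computed efficiently.

Set one copy of each item aside as its \emph{priority copy}, and call the other $B-1$ copies \emph{ordinary}. Fix a buyer $i$ with valuation $v$ and target $S$. Draw $q$ independent groups, and define $b^k$ and $S^k$ as in Lemma~\ref{lem:coupling}. Every item of $S$ lies in at least $q-1$ of the sets $S^k$, so Lemma~\ref{lem:cover} gives
\begin{equation}\label{eq:outer}
\sum_{k=1}^qv(S^k)\ge(q-1)\,v(S).
\end{equation}

For (i), give the priority copy to a claimant with the highest bid, and give the ordinary copies to the other claimants while they last. In run $k$, use the world of $G_k$, with buyer $i$ given target $S$ and bids $b^k$. She receives every $j\in S^k$, because either there are at most $B-1$ claims on $j$ or she is the unique highest bidder. Each run has the correct distribution, so~\eqref{eq:outer} proves (i).

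For (ii), let $\tau_j$ be the largest bid on $j$ in $q-1$ sample worlds. A claimant receives an ordinary copy if one remains. Otherwise she receives the priority copy, provided it remains and her bid exceeds $\tau_j$. In every arrival order, buyer $i$ receives $j\in S$ if the other buyers make at most $B-2$ claims on $j$, or if hers is the only bid above $\tau_j$. Let $A^{k,r}$ be the set of items guaranteed in this way in run $(k,r)$, where runs are defined as in Lemma~\ref{lem:coupling}.

Let $j\in S^k$. If $G_k$ is good for $j$, then $j\in A^{k,r}$ for all $r$. If it is bad, her bid exceeds $\tau_j$ in every run, and another bid does so in at most one run. Thus $\sum_rv(A^{k,r})\ge(q-1)v(S^k)$ by Lemma~\ref{lem:cover}. Combining this with~\eqref{eq:outer} and dividing by $q^2$ proves (ii).
\end{proof}

\section{Main Result III: Concentration Inequalities}\label{sec:conc}

In this section, $S\subseteq[m]$ contains each item independently, with arbitrary probabilities. A valuation is \emph{$1$-Lipschitz} if adding an item raises it by at most $1$. We use the following case of the isoperimetric inequality of~\cite[Section~5.1]{BW}, which refines~\cite[Theorem~5.4]{Talagrand}.

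\begin{theorem}[\cite{BW}]\label{thm:iso}
Let $r\ge2$ be an integer, let $\rho=r/(r-1)$, and let $\mathcal A$ be a nonempty family of subsets of $[m]$. Let $f(S)$ be the minimum, over $A_1,\dots,A_r\in\mathcal A$, of the number of items on which at least two of the $A_\ell$ disagree with $S$. Then for all $k\ge0$,
\[
\Prob[f(S)\ge k]\cdot\Prob[S\in\mathcal A]^{\rho}\le\rho^{-k}.
\]
\end{theorem}

In~\cite{BW} this is applied only for $r\le\log_2q$, since $r$ sets can create $2^r$ parts. Outside the exceptional items, however, the disagreements are disjoint, and $r$ parts are enough.

\begin{theorem}\label{thm:tail}
Let $v\in\Q(q)$ be $1$-Lipschitz, let $2\le r\le q$ be an integer, and let $\rho=r/(r-1)$. For all $a,k\ge0$,
\[
\Prob[v(S)\ge\rho a+k]\cdot\Prob[v(S)\le a]^{\rho}\le\rho^{-k}.
\]
\end{theorem}
\begin{proof}
Let $\mathcal A=\{A:v(A)\le a\}$, and suppose that $f(S)<k$. Then there are $A_1,\dots,A_r\in\mathcal A$ and a set $E$ with $|E|<k$ such that every item of $S\setminus E$ lies in at least $r-1$ of the $A_\ell$. Lemma~\ref{lem:cover} gives $v(S\setminus E)\le\rho a$, so $v(S)<\rho a+k$. Now apply Theorem~\ref{thm:iso}.
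\end{proof}

Let $M$ be a median of $v(S)$. Taking $r=q$ and $a=M$, and integrating over $k$, gives $\E[v(S)]\le\frac q{q-1}M+4q$. Adapting $r$ to the size of the deviation gives both tails.

\begin{corollary}\label{cor:tail}
If $v\in\Q(q)$ is $1$-Lipschitz, then for every positive $t\ge2M/(q-1)$,
\[
\Prob\big[|v(S)-M|\ge t\big]\le6\exp\Big(-\frac{t^2}{8(M+t)}\Big).
\]
\end{corollary}
\begin{proof}
Take $r=\max(2,1+\lceil2M/t\rceil)$ and $k=t/2$. Then $r\le q$, $M/(r-1)\le t/2$, and $r\le2(M+t)/t$. Since $\ln\rho\ge1/r$, we have $\rho^{-k}\le\theta:=\exp(-t^2/4(M+t))$. Theorem~\ref{thm:tail} with $a=M$ gives $\Prob[v(S)\ge M+t]\le4\theta$. For the lower tail we may assume $t\le M$. With $a=M-t$ we have $\rho a+k\le M$, so $\Prob[v(S)\le M-t]^2\le2\theta$. The two tails total at most $4\theta+\sqrt{2\theta}\le6\sqrt\theta$.
\end{proof}

For $t\le M$, this exponent has the right order even for additive valuations. The restriction on $t$ is also necessary, up to a factor of $2$.

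\begin{proposition}\label{prop:window}
Fix integers $q\ge2$ and $N\ge1$, and let $S$ be a uniformly random subset of $[m]$. There are $1$-Lipschitz valuations $v\in\Q(q)$ for which $v(S)$ takes each of the values $N$ and $\frac q{q-1}N$ with probability $1/2-o(1)$ as $m\to\infty$.
\end{proposition}

The proof is in Appendix~\ref{app:window}.

\section{Conclusion}\label{sec:conclusion}

Supporting prices for boundedly many parts are enough to approach the optimal XOS guarantees online, offline and at equilibrium. Three questions remain open.

\medskip\noindent\textbf{The rate of convergence.} At unit supply we determine the limiting constants but not the rate. Our $\eps_q$ decays slowly, and Theorem~\ref{thm:prophet} improves on $1/4$ only for very large $q$. The exact result for large supply suggests that the true loss may be polynomially small in $q$.

\medskip\noindent\textbf{Unknown order and simpler prices.} At unit supply, our algorithm simulates the arrival order, so the order must be known or random. Its truthful implementation uses bundle prices. We prove nothing about item prices.

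\medskip\noindent\textbf{The subadditive endpoint.} We do not determine the optimal prophet inequality for $q=2$, nor improve the ratio $1/4$ there.

\appendix

\section{Hard Instances for Large Supply}\label{app:hard}

We adapt the set system of~\cite{Nisan}, used for subadditive buyers in~\cite{DNS}. The online bound follows the common-partition idea of~\cite{EH,KMRS}.

\begin{proof}[Proof of Theorem~\ref{thm:supply}(iii)]
Fix $n>B$ and consider $K>B$ \emph{options}. For each option $k$, independently give each item to a uniformly random set of $B$ buyers. Let $T_{i,k}$ be the bundle of buyer $i$. For $B+1$ distinct buyers with $B+1$ distinct options, the corresponding bundles have no common item with probability at most $\exp(-m(B/n)^{B+1})$. There are at most $(nK)^{B+1}$ such choices. So for some $K=2^{\Omega(m)}$, we can fix the bundles so that every such choice has a common item. In particular, the bundles are nonempty.

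Buyer $i$ holds a set $K_i\subseteq[K]$. She is \emph{satisfied} by $A$ if $A\supseteq T_{i,k}$ for some $k\in K_i$. Her value for a nonempty set is $q/(q-1)$ if it satisfies her, and $1$ otherwise. This valuation lies in $\Q(q)$ by Lemma~\ref{lem:examples}. If the sets $K_i$ have a common element, the optimal welfare is $nq/(q-1)$. On the other hand, no allocation satisfies $B+1$ buyers through distinct options. An allocation that satisfies $s$ buyers has welfare at most
\begin{equation}\label{eq:sat}
n+\frac s{q-1}=\Big(1-\frac1q+\frac s{qn}\Big)\frac{nq}{q-1}.
\end{equation}

\emph{Communication.} Take $n\ge B/\eps$. If the $K_i$ are pairwise disjoint, at most $B$ buyers can be satisfied. If they have a common element, then by~\eqref{eq:sat} a $(1-1/q+\eps)$-approximation satisfies more than $B$ buyers with probability at least $\eps/2$. Each buyer can report with one bit whether she is satisfied, so $O(1/\eps)$ repetitions distinguish the two cases. This is the $n$-party promise disjointness problem, whose randomized communication complexity is $\Omega(K/n)$~\cite{Gronemeier}.

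\emph{Online.} Let each $K_i$ contain each option independently with probability $\sigma$. A common option exists with probability $1-(1-\sigma^n)^K$. Whenever an online algorithm satisfies a buyer, record one option through which it does so. At most $B$ distinct options are ever recorded. An arriving buyer holds a previously recorded option with probability at most $B\sigma$. So the expected number of satisfied buyers is at most $B+nB\sigma$. Choose $n$ large, then $\sigma$ small, then $m$ (and hence $K$) large, and apply~\eqref{eq:sat}.
\end{proof}

\section{The Concentration Window Is Necessary}\label{app:window}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
We modify an example of Vondr\'ak~\cite{Vondrak}. For $m>2qN$, let
\[
v(A)=\min(|A|,N)+\min\Big(\frac{\max(|A|-m/2,\,0)}{q^3},\ \frac N{q-1}\Big).
\]
This function is monotone and $1$-Lipschitz. Its second term rises over a range of $|A|$ that does not depend on $m$, so the claim about $v(S)$ follows from the central limit theorem.

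It remains to find supporting prices for a partition of a set $T$ into $q$ parts. If $|T|\le m/2$, then $v$ is submodular on the subsets of $T$, and prices exist. Otherwise, call a part \emph{big} if it has at least $N$ items and \emph{small} if not. There are $r\ge1$ big parts. Price each small part at $q^{-3}$ times its size, for a total of $\kappa\le N/q^2$. Divide $v(T)-\kappa$ equally among the big parts. We check three kinds of collections.

A collection of small parts with $s<qN$ items costs $s/q^3\le\min(s,N)$.

A collection containing all the big parts and omitting $s$ items costs $v(T)-s/q^3$. Its value is at least this much.

A collection containing some but not all of the big parts has value at least $N$, and costs at most $(1-1/r)v(T)+\kappa$. Recall that $v(T)\le Nq/(q-1)$. If $r=q$, then $\kappa=0$ and the cost is at most $N$. If $r\le q-1$, the cost is at most
\[
\frac{q-2}{q-1}\cdot\frac{Nq}{q-1}+\frac N{q^2}=N-\frac N{(q-1)^2}+\frac N{q^2}\le N.\qedhere
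\]
\end{proof}

\section{Closeness Does Not Imply Pointwise Approximation}

Every subadditive valuation satisfies the inequalities defining $\Q(q)$ up to a factor $O(\log q)$~\cite[Appendix~G]{BW}. It is asked in~\cite[Section~6]{BW} whether such closeness always gives a member of $\Q(q)$ that approximates the valuation pointwise within the same factor. For every fixed $q\ge3$, it does not give any bounded factor.

\begin{proposition}
For every $d\ge1$, there is a subadditive valuation $f$ such that every $w\in\Q(3)$ with $w\le f$ has $w([m])\le(3/4)^df([m])$.
\end{proposition}
\begin{proof}
Take the complete ternary tree of depth $d$. An item is a way of blocking one child of each internal node. For a node $z$, let $A_z$ be the set of items that block no node on the path from the root to $z$. Let $f(A)$ be the least number of leaf sets $A_z$ needed to cover $A$. Then $f$ is subadditive.

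For an internal node $z$, every item of $A_z$ lies in the sets of exactly two children of $z$. Since $w\le1$ on leaf sets, Lemma~\ref{lem:cover} and induction give $w([m])\le(3/2)^d$.

Now choose fewer than $2^d$ leaves. At the root, block the child with the most chosen leaves below it. Each of the other two children has fewer than $2^{d-1}$ chosen leaves below it, and we continue recursively. The resulting item lies in no chosen leaf set. Hence $f([m])\ge2^d$.
\end{proof}

\end{document}
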